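# Reverse juggling: all product-form bumping rules, and cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer and Linusson found a product formula for the stationary distribution of their multispecies reverse juggling chain. We strengthen this theorem in two ways. First, we find all bumping rules with a product-form stationary distribution. Second, for every jump distribution, and for non-bump probabilities that may depend on the moving label and are bounded away from 1, we determine the mixing time and give a necessary and sufficient condition for cutoff. The same method shows that the Diaconis–Ram short scan and the $q$-random-to-random shuffle on $b$ cards mix in $b/2+O(1)$ steps. This disproves a conjecture of Arfaee and Wong.

## 1. Model and results

### 1.1 The model

There are $b$ balls, of which $b_v\ge1$ have label $v\in\{1,\dots,T\}$. Put $n_v=b_1+\dots+b_{v-1}$. A state is a pair $(\tau,p)$, where $p=(p_1<\dots<p_b)$ lists the occupied sites in $\{1,2,\dots\}$ and the word $\tau$ lists the labels from left to right. Write $\tau s_i$ for $\tau$ with letters $i$ and $i+1$ swapped. Call $i$ an *ascent* if $\tau_i<\tau_{i+1}$.

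A *bumping rule* assigns a non-bump probability $a_i(\tau)\in(0,1)$ to every word $\tau$ and every ascent $i$ of $\tau$. The kernel $K_i$ swaps letters $i$ and $i+1$ with probability $a_i(\tau)$ at an ascent, and with probability 1 otherwise. Composing kernels from left to right, put
$$C_j=K_{j-1}K_{j-2}\cdots K_1,\qquad C_0=C_1=I .$$
Under $C_j$, ball $j$ travels to the left. We call the travelling ball the *carrier*. On meeting a smaller ball, the carrier either *passes* it or *bumps* it. A bumped ball is replaced by the carrier and becomes the new carrier.

Fix a probability vector $x=(x_0,\dots,x_b)$ with $x_b>0$. The *full chain* picks $j$ with probability $x_j$, applies $C_j$ to $\tau$, and adds 1 to every $p_i$. If $j\ge1$, it then vacates the $j$th occupied site and occupies site 1. The *word chain* is the $\tau$-coordinate, with kernel $\sum_jx_jC_j$. Put
$$F_i=x_b+x_{b-1}+\dots+x_{b-i+1},\qquad c(\tau,i)=\#\{k\ge i:\tau_k<\tau_{i+1}\}.$$
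The rule $a_i(\tau)=\alpha_{c(\tau,i)}$ gives the chains IMRJMC and MRJMC of [AL].

Geometric variables take values in $\{1,2,\dots\}$. We write $d(t)$ for the worst-case total variation distance to stationarity, and $t_{\rm mix}(\varepsilon)=\min\{t:d(t)\le\varepsilon\}$. A sequence of chains has *cutoff* if $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

### 1.2 Previous results

Knutson [K] found the stationary distribution for $a\equiv1/q$ and geometric $x$. Ayyer and Linusson proved two more general results.

* [AL, Theorems 3.2, 3.3] The $p$-coordinate has a unique stationary law $\rho$. Under $\rho$, the gaps $p_i-p_{i-1}$, with $p_0=0$, are independent and geometric with success probabilities $F_{b+1-i}$. We use this result below.
* [AL, Theorem 5.2, the main theorem] For $a_i(\tau)=\alpha_{c(\tau,i)}$, the stationary law is $\nu\otimes\rho$. Here $\nu(\tau)\propto\prod_i\alpha_1\cdots\alpha_{c_i}$, where $c_i=\#\{k>i:\tau_k<\tau_i\}$.

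A different product formula holds for the forward multispecies juggling chain, the MSJMC [ABCLN]. Ayyer and Linusson ask for a multispecies finite-window chain, for a common generalization with the MSJMC, and whether label-dependent rules are solvable [AL, Open problems 6.1, 6.3, 6.5].

I know of no sharp mixing result for their chains with general parameters. The closest results concern the constant rule $a\equiv1/q$ with $q>1$ fixed, for which the $K_i$ satisfy the Hecke algebra relations [DR].

* Ayyer, Brauner, de Gier and Schilling [ABGS] prove an $O(b)$ mixing bound for the $q$-Tsetlin library with a natural choice of rates. Their family and ours both contain the $q$-random-to-top shuffle. We do not treat their label-dependent jump rates.
* Arfaee and Wong [AW], improving on [DR], prove
$$b/2-O(\sqrt b)\le t_{\rm mix}(\varepsilon)\le \tfrac12(b+\log_qb)+O(1)$$
for three shuffles, including the short systematic scan and $q$-random-to-random. They conjecture total variation cutoff at $\frac12(b+\log_q b)$ with a bounded window.

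### 1.3 New results

**Theorem A (classification).** For any bumping rule, the following are equivalent.

1. For some $x$ with all entries positive, $\tau$ and $p$ are independent under a stationary law of the full chain.
2. A single law on words is stationary for the word chain for every $x$.
3. There is a positive function $W$ with $W(\tau s_i)=a_i(\tau)W(\tau)$ at every ascent.
4. Whenever $i<j$ are ascents of $\tau$,
$$\begin{aligned}a_i(\tau)\,a_j(\tau s_i)&=a_j(\tau)\,a_i(\tau s_j)&&\text{if }j>i+1,\\ a_i(\tau)\,a_j(\tau s_i)\,a_i(\tau s_is_j)&=a_j(\tau)\,a_i(\tau s_j)\,a_j(\tau s_js_i)&&\text{if }j=i+1.\end{aligned}$$

When these hold, the unique stationary law of the full chain is $\nu\otimes\rho$ with $\nu\propto W$, for every $x$.

**Corollary A′.** Suppose $a_i(\tau)=a(v,u,c)$ depends only on $v=\tau_{i+1}$, $u=\tau_i$ and $c=c(\tau,i)$. Then the conditions of Theorem A hold if and only if $a(v,u,c)=\alpha_{v,c}\,\beta_{v,u}$ for some positive numbers $\alpha_{v,c},\beta_{v,u}$. In that case
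$$\nu(\tau)\ \propto\ \prod_{i=1}^b\alpha_{\tau_i,1}\cdots\alpha_{\tau_i,c_i}\prod_{i<j,\ \tau_i>\tau_j}\beta_{\tau_i,\tau_j}.\tag{1}$$
This family contains both the chains of [AL] and the MSJMC.

This answers Open problems 6.3 and 6.5. For the mixing results we assume
$$a_i(\tau)=\alpha_{\tau_{i+1},\,c(\tau,i)},\qquad 0<\alpha_{v,c}\le\alpha<1.\tag{H}$$
Every rule of [AL] has this form, with $\alpha=\max_c\alpha_c$.

For the full chain put $n=b$. For the word chain assume $T\ge2$ and put $n=b-b_T$. Let $N$ be a sum of independent geometric variables with success probabilities $F_1,\dots,F_n$. Its mean and variance are
$$\mu=\sum_{i=1}^n\frac1{F_i},\qquad\sigma^2=\sum_{i=1}^n\frac{1-F_i}{F_i^2}.$$

**Theorem B (convergence).** Assume (H) and let $\varepsilon\in(0,1)$. There is a constant $C=C(\alpha,\varepsilon)$ such that, with $\Delta=Cx_b^{-1}\log^2(2+x_b\sigma)$, both chains satisfy
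$$\mathbb P(N>t+\Delta)-\varepsilon\ \le\ d(t)\ \le\ \mathbb P(N>t-\Delta)+\varepsilon\qquad(t\ge0).$$

**Corollary B′.** Assume (H) with $\alpha$ fixed. In (b) and (c), all other parameters may vary as $n\to\infty$.

* (a) $|t_{\rm mix}(\varepsilon)-\mu|\le C'(\alpha,\varepsilon)(1+\sigma)$.
* (b) Cutoff occurs if $x_b\mu\to\infty$. This condition is also necessary for the full chain, and for the word chain when $b-b_1\to\infty$.
* (c) If $x_b\sigma\to\infty$, then $d(\lfloor\mu+s\sigma\rfloor)\to1-\Phi(s)$ for every real $s$, where $\Phi$ is the standard normal distribution function.

For example, with distinct labels, $x_b=1$ gives $t_{\rm mix}=b+O(1)$, and $x_1=\dots=x_b=1/b$ gives $t_{\rm mix}=b\log b+O(b)$. The constants must depend on $\alpha$: if $x_b=1$ and all $\alpha_{v,c}\to1$, the word chain tends to a deterministic rotation.

For $i\le j$, call $K_{j-1}\cdots K_i$ a *leftward sweep* and $K_i\cdots K_{j-1}$ a *rightward sweep*. The *margin* of either is $\max(i-1,b-j)$.

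**Theorem C (two-way sweeps).** Assume (H) and distinct labels. Let each step of a chain consist of one leftward and one rightward sweep, in either order. The endpoints are chosen independently of the state and i.i.d. across steps. Suppose the larger margin $\Gamma$ satisfies $\mathbb P(\Gamma\ge g)\le\gamma^g$ for all $g$, where $\gamma<1$. Then
$$|t_{\rm mix}(\varepsilon)-b/2|\le C(\alpha,\gamma,\varepsilon).$$

Take $a\equiv1/q$. After inverting permutations and reversing the labels, the short scan $K_{b-1}\cdots K_1K_1\cdots K_{b-1}$ of [DR, AW] is the case $\Gamma=0$. The $q$-random-to-random shuffle is $K_i\cdots K_{b-1}K_{b-1}\cdots K_{i'}$, where $i,i'$ are independent with probabilities proportional to $q^{-i}$ and $q^{-i'}$. It satisfies the hypothesis with $\gamma=\gamma(q)$. So both chains mix in $b/2+O(1)$ steps, and the conjecture of [AW] fails for both.

Section 6 answers Open problem 6.1 when $x_1<\dots<x_b$.

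Two ideas come from earlier work. Viewing such moves as Metropolis scans is due to Diaconis and Ram [DR]. Treating a biased shuffle one label at a time is in the spirit of the inversion-table argument of [BMRS].

## 2. Stationary distributions

**Proof of Theorem A.**

(3)⇒(1), (2). Condition (3) is detailed balance for each $K_i$. Hence $\nu C_j=\nu$ for all $j$, which gives (2). Given $j$, the update of $p$ is deterministic and does not involve $\tau$. So $\nu\otimes\rho$ is stationary, which gives (1).

For uniqueness, take $b$ consecutive steps with $j=b$ in which every possible bump occurs. These steps sort the word and lead to $p=(1,\dots,b)$. Their probability is bounded below uniformly in the initial state, so the stationary law is unique.

(1)⇒(2). The $p$-marginal must be $\rho$, which has full support. Call the other marginal $\nu$. Let $\varphi_j$ be the update of $p$ when $j$ is chosen. Stationarity at $p$ says
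$$\nu=\sum_j w_j(p)\,\nu C_j,\qquad w_j(p)=\frac{x_j\,\rho(\varphi_j^{-1}(p))}{\rho(p)},\qquad\sum_jw_j(p)=1 .$$
If $p_1=1$, then $w_0=0$ and $w_b>0$. For $1\le j<b$, we have $w_j>0$ exactly when $p_{j+1}>p_j+1$. Taking $p=(1,\dots,b)$ gives $\nu C_b=\nu$. Taking $p=(1,\dots,j,j+2,\dots,b+1)$ then gives $\nu C_j=\nu$.

(2)⇒(3). By linearity in $x$, we have $\nu C_j=\nu$ for every $j$. Each $K_i$ is block diagonal, with blocks $(1)$ and $\begin{pmatrix}1-a&a\\1&0\end{pmatrix}$ where $a>0$. So each $C_i$ is invertible. From $\nu K_iC_i=\nu C_{i+1}=\nu C_i$ we get $\nu K_i=\nu$. On a $2\times2$ block this reads $\nu(\tau s_i)=a_i(\tau)\nu(\tau)$. Every word is reached from the sorted word by swapping ascents, so $\nu>0$.

(3)⇒(4). Both sides of each identity telescope to the same ratio of values of $W$.

(4)⇒(3). Define $W$ by induction on the number of inversions. Put $W=1$ on the sorted word, and $W(\tau)=a_i(\tau s_i)W(\tau s_i)$ when $\tau_i>\tau_{i+1}$. We must check that two such indices $i<j$ give the same value. Let $\tau^\circ$ be obtained by sorting the two pairs if $j>i+1$, or the triple if $j=i+1$. By induction, the two values are $W(\tau^\circ)$ times the two sides of the identity in (4) at $\tau^\circ$. ∎

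**Proof of Corollary A′.** The first identity in (4) is automatic, since a disjoint swap changes none of $v,u,c$.

For the second, take consecutive letters $u<v<w$, and suppose $c-1$ letters smaller than $w$ lie to their right. Every $c$ with $1\le c<n_w$ occurs. The factor for $v$ passing $u$ is the same on both sides. What remains is
$$a(w,u,c)\,a(w,v,c+1)=a(w,v,c)\,a(w,u,c+1).$$
These equations say exactly that each positive matrix $(a(w,u,c))_{u,c}$ has rank one. Swapping an ascent multiplies the right side of (1) by $\alpha_{v,c}\beta_{v,u}$, so (1) is the required $W$.

The chains of [AL] are the case $\alpha_{v,c}=\alpha_c$, $\beta\equiv1$. For the MSJMC, with positive parameters $z_i$ and $y_i=z_1+\dots+z_i$, reverse both positions and labels. A carrier with $e$ smaller balls ahead of it then bumps the next one with probability $z_{e+1}/y_{e+1}$. Since $e=n_v-c+1$, this is the word chain with $x_b=1$, $\beta\equiv1$ and $\alpha_{v,c}=y_{n_v-c+1}/y_{n_v-c+2}$. ∎

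## 3. One label at a time

Assume (H) in Sections 3–5. Given $v\in\{2,\dots,T\}$, call the labels below $v$ *small* and the others *large*. Let $\lambda^v(\tau)$ be the partition whose $r$th row is the number of large letters to the left of the $r$th small letter from the right. It determines the pattern of small and large letters. It is empty exactly when all small letters precede all large ones.

**Lemma 1.** Let $\theta(J)=\sum_{|\lambda|\ge J}\alpha^{|\lambda|}$, summed over all partitions. Then $\nu(|\lambda^v|\ge J)\le\theta(J)$, and $\theta(J)\to0$.

*Proof.* If $\lambda\neq\emptyset$, its pattern has a large letter immediately followed by a small one. Swapping this pair is injective on $\{\lambda^v=\lambda\}$, removes one cell, and multiplies $\nu$ by at least $1/\alpha$. By induction, $\nu(\lambda^v=\lambda)\le\alpha^{|\lambda|}$. Finally, $\sum_\lambda\alpha^{|\lambda|}=\prod_{i\ge1}(1-\alpha^i)^{-1}<\infty$. ∎

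For $2\le v\le T+1$, let $\tau^{[v]}$ be $\tau$ with every letter below $v$ replaced by 0. Realize $K_i$ with a uniform variable $U\in[0,1]$, swapping an ascent when $U\le a_i(\tau)$. Under (H),
$$\text{the new value of }\tau^{[v]}\text{ is a function of its old value and }U.\tag{2}$$
Indeed, a swap of two letters below $v$ is invisible. In every other case, $\tau^{[v]}$ determines whether $i$ is an ascent and, if it is, determines $\tau_{i+1}$ and $c(\tau,i)$.

Let $A$ be a convex combination of products of the $K_i$. Let $\delta_v(A)$ be the largest total variation distance between the $[v]$-projections of $A(\tau,\cdot)$ and $A(\tau',\cdot)$, over pairs with $\tau^{[v+1]}=\tau'^{[v+1]}$.

**Lemma 2.** For every $\tau$, $\ \|A(\tau,\cdot)-\nu\|_{TV}\le\sum_{v=2}^T\delta_v(A)$.

*Proof.* Let $R_v$ resample the word from $\nu$ conditionally on $\tau^{[v]}$. In $L^2(\nu)$, this is the orthogonal projection onto the functions of $\tau^{[v]}$. By (2), each $K_i$ preserves that subspace. Since $K_i$ is self-adjoint, it commutes with $R_v$, and hence so does $A$.

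We have $R_2=I$ and $R_{v+1}R_v=R_{v+1}$, and every row of $R_{T+1}$ equals $\nu$. Therefore
$$A-R_{T+1}=\sum_{v=2}^T(AR_v-R_{v+1}AR_v).$$
Row $\tau$ of $R_{v+1}AR_v$ is a mixture of rows $\tau'$ of $AR_v$ with $\tau'^{[v+1]}=\tau^{[v+1]}$. The kernel $R_v$ depends on its starting word only through the $[v]$-projection. So row $\tau$ of the $v$th term has total variation norm at most $\delta_v(A)$. ∎

**The coupling.** To bound $\delta_v$, run two copies from such a pair $\tau,\tau'$. Apply the same kernels $K_i$ to both, with the same uniform variables. By (2), their $[v+1]$-projections always agree. If $\lambda^v$ is ever empty in both copies at once, their $[v]$-projections agree at that time, and hence forever after. So
$$\delta_v\le\mathbb P(\lambda^v\text{ is never empty in both copies at once during the run}).\tag{3}$$

Call an update $K_i$ *critical* if, in at least one copy, letter $i$ is small and letter $i+1$ is large. We will draw the uniforms for critical updates from *stacks*, which are independent sequences of i.i.d. uniforms. Other updates use fresh uniforms. The stack used will depend only on the past, and we always take its next unused entry. So the uniforms used are still i.i.d.

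The *resistance* $\xi$ of a stack is the number of its entries $\le\alpha$ that precede its fifth entry $>\alpha$. It has exponential tails, and $\mathbb P(\xi=0)>0$. Put
$$\eta(J)=\sum_{j>J}\mathbb P(\xi\ge j),\qquad c_0=\prod_{j\ge1}\mathbb P(\xi<j)>0,\qquad f(J)=(J+2)\eta(J)+(1-c_0)^J.$$
The function $f$ depends only on $\alpha$ and decays exponentially.

## 4. Proof of Theorem B

### 4.1 Slots

The *depth* of position $j$ in the word is $b-j$. Let $j_t$ be the index chosen at step $t$, and call $k_t=b-j_t$ the *input*. Thus $\mathbb P(k_t<i)=F_i$. Write $A_t=C_{j_1}\cdots C_{j_t}$.

Store the word in $b$ *slots*, numbered $0,\dots,b-1$ from right to left. An input $k<b$ acts as follows.

1. The slot at depth $k$ is deleted, and its ball becomes the carrier.
2. The carrier visits in turn each slot to the left of the deleted one.
3. The final carrier is put in a new slot at the left end, which gets the next unused number.

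The label in a slot can only increase. The list of slots present depends only on the inputs, and the depth of a slot never increases.

Let $r_t$ be the number of the rightmost slot at time $t$. It is nondecreasing, and each input 0 raises it by at least 1. Put $N_r=\min\{t:r_t\ge r\}$.

Let $r\le b$. When $i$ of the slots $0,\dots,r-1$ survive, they are the $i$ rightmost slots, and the next step deletes one of them with probability $F_i$. So $N_r$ is a sum of independent geometric variables with parameters $F_1,\dots,F_r$. We identify $N$ with $N_n$.

**Lemma 3.** Fix the inputs, a label $v\ge2$ and an integer $J\ge1$. Let $m=b-n_v$. Suppose that $r_{t_0}\ge n_v+J$, and that at least $J^2$ of the inputs $k_{t_0+1},\dots,k_t$ are at most $(m-J)_+$. Then $\delta_v(A_t)\le f(J)$.

*Proof.* Give each slot $z$ a stack, with resistance $\xi_z$, and use it for the critical updates in which the carrier visits $z$.

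*Step 1: counting passes.* A critical update at $z$ with $U>\alpha$ changes the content of $z$ from small to large in at least one copy. This can happen at most twice. So in either copy, large carriers pass a small ball in $z$ at most $\xi_z$ times.

While $z$ holds a small ball, only such a pass can raise the number of large balls to its left. Hence that number exceeds its starting value by at most $\xi_z$.

*Step 2: disorder requires high resistance.* Suppose $\lambda^v\ne\emptyset$ in one copy at a time $t'\ge t_0$. The rightmost small ball lies in a slot $z$ of depth $y<m$, and exactly $m-y$ large balls lie to its left.

If $z$ was created after time 0, it started with nothing to its left. So
$$\xi_z\ge m-y.\tag{4}$$

Otherwise $z$ held a small ball at time 0, say the $h$th small ball from the left. It then had $z$ balls to its right, of which $n_v-h$ were small. So it had $m-z+n_v-h$ large balls to its left. The slots $0,\dots,r_{t'}-1$ have been deleted, so $y\le z-r_{t'}$. Therefore
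$$\xi_z\ge(m-y)-(m-z+n_v-h)\ge r_{t'}-n_v+h\ge J+h.\tag{5}$$
The probability that, in either copy and for some $h\ge1$, the $h$th initially small slot has resistance at least $J+h$ is at most $2\eta(J)$.

Outside this event, $\lambda^v$ is empty in both copies at any time $t'\ge t_0$ when no slot of depth $y<m$ satisfies (4).

*Step 3: independent trials.* For $1\le i\le J$, let $t_i$ be the time of the $(iJ)$th input after $t_0$ that is at most $(m-J)_+$. Let $Z_i$ be the set of slots with depth in $[(m-J)_+,\,m)$ at time $t_i$.

Each such input either deletes a given slot of depth at least $(m-J)_+$ or lowers its depth by one. Hence $Z_1,\dots,Z_J$ are disjoint. They are deterministic, because the inputs are fixed.

The events "no slot of $Z_i$ satisfies (4) at time $t_i$" are therefore independent, and each has probability at least $c_0$. At each $t_i$, the probability that some slot of depth $y<m-J$ satisfies (4) is at most $\eta(J)$. By (3),
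$$\delta_v(A_t)\le2\eta(J)+J\eta(J)+(1-c_0)^J=f(J).\qquad∎$$

### 4.2 Summing over the labels

Since $(1-F)/F^2\ge(1/F-1)^2$ and the $F_i$ are nondecreasing,
$$1/F_h\le1+\sigma/\sqrt h\qquad(1\le h\le n).\tag{6}$$
Since $(1-F)/F^2\ge1/F-1$,
$$N_r\ge r\quad\text{and}\quad\mathbb E(N_r-r)\le\sigma^2\qquad(0\le r\le n).\tag{7}$$

**Lemma 4.** If $C(\alpha,\varepsilon)$ is large enough, then with probability at least $1-\varepsilon/2$ over the inputs, $\sum_v\delta_v(A_t)\le\varepsilon/2$ for all $t\ge N+\Delta$.

*Proof.* For $2\le v\le T$, the numbers $n-n_v+1$ are distinct and lie in $[1,n]$. Put $v$ in *group* $\ell\ge0$ if $2^\ell\le n-n_v+1<2^{\ell+1}$. Group $\ell$ has at most $2^\ell$ members.

Let $J_\ell=B(\ell+1)$, where the integer $B=B(\alpha,\varepsilon)$ is so large that
$$\sum_\ell2^\ell f(J_\ell)\le\varepsilon/2,\qquad\sum_\ell J_\ell^{-2}\le\varepsilon/6.$$
It suffices to verify the hypothesis of Lemma 3 by time $N+\Delta$, with $J=J_\ell$, for every $v$ in every group $\ell$.

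Let $h_\ell=2^{\ell-1}$ and $\kappa=x_b\sigma$. Choose an integer $L=L(\alpha,\varepsilon)$ such that $2^{2-L}\le\varepsilon/6$ and $4J_\ell^2\le h_\ell^{1/4}$ for all $\ell>L$. Put $\ell_0=L+\lceil4\log_2(2+\kappa)\rceil$.

*Groups $\ell\le\ell_0$.* Let $J=J_{\ell_0}$. After time $N$, wait for $J+J^2$ inputs equal to 0. The first $J$ of them make $r_t\ge n+J\ge n_v+J_\ell$. The rest supply the inputs required by Lemma 3, for all these groups at once. The wait has mean $(J+J^2)/x_b$. By Markov's inequality, it exceeds $\Delta$ with probability at most $\varepsilon/6$ if $C$ is large.

*Nonempty groups $\ell>\ell_0$.* Write $h=h_\ell$ and $J=J_\ell$. Then $J\le h-1$, and $n_v\le n+1-2h$ for every $v$ in the group. So
$$n_v+J\le n-h,\qquad b-n_v-J\ge h.$$
Let $S_\ell$ be the time needed after $N_{n-h}$ to see $J^2$ inputs below $h$. The hypothesis of Lemma 3 then holds from time $N_{n-h}+S_\ell$ on.

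The variable $S_\ell$ is a sum of $J^2$ independent geometric variables with parameter $F_h$. By Chebyshev's inequality, $\mathbb P(S_\ell>2J^2/F_h)\le J^{-2}$. Now use (6) and $h^{1/4}\ge2+\kappa$. Outside an event of probability $\varepsilon/6$, all these groups satisfy
$$S_\ell\le2J^2+2J^2\sigma h^{-1/2}\le2J^2+\sigma h^{-1/4}\le2J^2+1/x_b.$$
It remains to absorb the term $2J^2$. There are two cases.

* Suppose $h\le2^L\sigma^2$. Then $N_{n-h}\le N$, and
$$2J^2\le C_1\log^2(2+\sigma)\le C_2\,x_b^{-1}\log^2(2+\kappa),$$
where $C_1,C_2$ depend only on $\alpha,\varepsilon$. The last step uses $2+\sigma\le(2+\kappa)/x_b$ and $\log^2y\le y$ for $y\ge1$.
* Suppose $h>2^L\sigma^2$. By (7), $\mathbb P(N_{n-h}>n-h/2)\le2\sigma^2/h$. Summed over these powers of two, this is at most $2^{2-L}\le\varepsilon/6$. Outside these events, $N_{n-h}+2J^2\le n\le N$.

In both cases $N_{n-h}+S_\ell\le N+\Delta$ if $C$ is large. The three exceptional events have total probability at most $\varepsilon/2$. ∎

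### 4.3 Upper bound

For the word chain, condition on the inputs and apply Lemmas 2 and 4. Averaging over the inputs gives $d(t)\le\mathbb P(N>t-\Delta)+\varepsilon$.

In the full chain, the slots are the occupied sites. A slot created at time $s$ is at site $t-s+1$ at time $t$, if it survives. So for $t\ge N=N_b$, the vector $p$ is a function of the inputs alone. Compare with a copy started from $\nu\otimes\rho$ and driven by the same inputs. Given the inputs, that copy has the same $p$, and its word has law $\nu$. The same bound follows.

### 4.4 Lower bound

Start the full chain with $p_1>M$. On the event $\{N>t\}$ an initial slot survives, so $p_b>M$ at time $t$. Since $\rho(p_b>M)\to0$ as $M\to\infty$,
$$d(t)\ge\mathbb P(N>t).\tag{8}$$
This argument does not use (H).

Start the word chain with all letters $T$ on the left. The slots $0,\dots,n-1$ then hold labels below $T$. They never acquire a $T$, because a carrier visiting a slot comes from a slot with a smaller number. While at least $J$ of them survive, $|\lambda^T|\ge J$.

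Let $N'$ be the first time at which fewer than $J$ of them survive. Then $N'\le N$ and $\mathbb E(N-N')\le J/x_b$. By Lemma 1 and Markov's inequality,
$$d(t)\ge\mathbb P(N'>t)-\theta(J)\ge\mathbb P(N>t+\Delta)-\frac{J}{x_b\Delta}-\theta(J).$$
Choose $J$ with $\theta(J)\le\varepsilon/2$, and then take $C$ large. This proves Theorem B. ∎

### 4.5 Proof of Corollary B′

(a) By (6), $1/x_b\le1+\sigma$. Also $\log^2(2+\kappa)=O(1+\kappa)$. Hence $\Delta=O(1+\sigma)$. Apply Theorem B with error $\frac13\min(\varepsilon,1-\varepsilon)$, and use Chebyshev's inequality for $N$.

(b) We have $\sigma^2\le\mu/x_b$ and $\mu\ge n$. So $x_b\mu\to\infty$ implies $1+\sigma=o(\mu)$, and (a) gives cutoff.

Conversely, suppose $x_b\mu$ is bounded along a subsequence. Then $x_b\to0$. Since $\sigma\le\mu$, part (a) gives $t_{\rm mix}(1/4)=O(1/x_b)$.

For the full chain, (8) gives $d(t)\ge(1-x_b)^t$. For the word chain, start with last letter 1. That letter stays in place until the first input 0, so Lemma 1 with $v=2$ gives $d(t)\ge(1-x_b)^t-\theta(b-b_1)$. In both cases $d(2t_{\rm mix}(1/4))$ stays bounded away from 0. So there is no cutoff.

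(c) The fourth central moment of a geometric variable with parameter $F$ is at most $10/F^2$ times its variance. So the Lyapunov ratio of $N$ is at most $10/(x_b\sigma)^2\to0$, and $N$ is asymptotically normal. For each fixed $\varepsilon$, we have $\Delta/\sigma=C\kappa^{-1}\log^2(2+\kappa)\to0$. Apply Theorem B and let $\varepsilon\to0$. ∎

## 5. Proof of Theorem C

Fix $v$ and write $\lambda=\lambda^v$.

**The effect of a sweep.** Consider a leftward sweep from position $j$ to position $i$, and look only at the pattern of small and large letters. A large carrier first passes some number $P\ge0$ of small letters, which lengthens each of their rows by one. These rows have index at most $G=b-j+P$. Then one of two things happens.

* A small letter, whose row has index at most $G+1$, is carried to position $i$. Its row is replaced by one of length at most $i-1$, and no other row changes. This includes the case where letter $j$ is small.
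* No small letter is picked up. Then every small letter of index above $G$ lies to the left of position $i$, so its row has length at most $i-1$.

For $g,h\ge0$, call $(g,h)$ *free* if $\lambda_{g+1}\le h$, that is, if the cell $(g+1,h+1)$ is not in $\lambda$. Increasing either coordinate preserves freeness.

Suppose $(g,h)$ is free and $\Xi\ge\max(G,i-1)$. In the first case, a row longer than $\max(h,\Xi)$ after the sweep must be one of the first $\max(g,G+1)$ old rows, and cannot be the replaced row. In the second case, it must be one of the first $G$ rows. So after the sweep,
$$\big(\max(g-1,\Xi),\ \max(h,\Xi)\big)\ \text{ is free.}\tag{9}$$

Reversing the word and exchanging small with large conjugates $\lambda$ and exchanges the two directions. So (9) holds for rightward sweeps with the roles of the coordinates exchanged. There, $P$ counts the large letters passed by a small carrier.

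**Upper bound.** Use the coupling of Section 3, with one stack for each step $t$. Call its resistance $\xi_t$.

At a critical update with $U>\alpha$, the carrier changes type in at least one copy. That copy has no further update of a small letter followed by a large one during the sweep. So each step has at most four critical updates with $U>\alpha$. Hence $P\le\xi_t$ for both sweeps in both copies.

Let $\Gamma_t$ be the larger margin at step $t$, and put $\Xi_t=\Gamma_t+\xi_t$. These variables are i.i.d. They have exponential tails and $\mathbb P(\Xi_t=0)>0$, with bounds depending only on $\alpha,\gamma$. Define
$$M_0=\min(v-1,\,b-v+1),\qquad M_t=\max(M_{t-1}-1,\,\Xi_t).$$
The partition $\lambda$ fits in a $(v-1)\times(b-v+1)$ box, so $(M_0,M_0)$ is free at time 0. By (9) and its mirror image, $(M_t,M_t)$ is free in both copies at time $t$. In particular, both partitions are empty when $M_t=0$. This happens if $t\ge M_0$ and
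$$\Xi_{t+1-j}<j\qquad(1\le j\le t).$$

Test this at the times $M_0+J,\ M_0+2J,\ \dots,\ M_0+J^2$. The conditions with $j\le J$ give $J$ independent trials. Each succeeds with probability at least $\prod_{j\ge1}\mathbb P(\Xi_1<j)>0$. The conditions with $j>J$ fail with total probability at most $J\sum_{j>J}\mathbb P(\Xi_1\ge j)$.

Let $Q$ be the kernel of the chain. By (3),
$$\delta_v(Q^t)\le C_1e^{-c_1J}\qquad\text{whenever }t\ge M_0+J^2,$$
where $C_1,c_1>0$ depend only on $\alpha,\gamma$. We have $M_0\le\lfloor b/2\rfloor$, and each value of $M_0$ arises from at most two labels. So Lemma 2 gives, for $u\ge1$,
$$d(\lfloor b/2\rfloor+u)\le2C_1\sum_{i\ge u}e^{-c_1\lfloor\sqrt i\rfloor}.$$
This tends to 0 as $u\to\infty$, uniformly in $b$.

**Lower bound.** Let $h=\lfloor b/2\rfloor$ and $v=h+1$, and start from the decreasing word. Then $\lambda$ contains an $h\times h$ square. A leftward sweep shortens at most one row, and a rightward sweep shortens at most one column. So after $t\le h$ steps, $\lambda$ contains a square of side $h-t$. By Lemma 1,
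$$d(h-u)\ge1-\theta(u^2)\qquad(0\le u\le h).$$
The right side tends to 1 as $u\to\infty$. ∎

## 6. A multispecies finite-window chain

Suppose $0<x_1<\dots<x_b$. For a multiset $S=\{u_1\le\dots\le u_r\}$, put $P_S(v)=\sum_{k:\,u_k=v}x_{b+1-k}$. With $S_i=\{\tau_i,\dots,\tau_b\}$, define the rule
$$a_i(\tau)=\frac{P_{S_i}(\tau_{i+1})}{P_{S_{i+1}}(\tau_{i+1})}\in(0,1).$$
For distinct labels, this is the rule of [AL] with $\alpha_c=x_{b-c}/x_{b-c+1}$.

**Proposition D.** For this rule, the stationary law is $\nu\otimes\rho$ with $\nu(\tau)\propto\prod_iP_{S_i}(\tau_i)$. For each $M$, the contents of the first $M$ sites form a Markov chain, which is exactly stationary after $M$ steps. The full chain has $d(t)=\mathbb P(N>t)$ for all $t$.

Forgetting the labels gives the single-species finite-window chain RJMC of [AL].

*Proof.* Adding a letter larger than $u$ to $S$ does not change $P_S(u)$. It follows that $W=\prod_iP_{S_i}(\tau_i)$ satisfies condition (3) of Theorem A.

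We claim that in one step, the probability that $j\ge i$ and the carrier at position $i$ has label $v$ is $P_{S_i}(v)$. This is clear for $i=b$. Assume it for $i+1$.

* If $v>\tau_i$, the carrier must pass $\tau_i$. This multiplies the probability by $P_{S_i}(v)/P_{S_{i+1}}(v)$.
* If $v<\tau_i$, the carrier always passes, and $P_{S_i}(v)=P_{S_{i+1}}(v)$.
* The case $v=\tau_i$ follows because both sides sum over $v$ to $x_i+\dots+x_b$.

So the law of the carrier entering the first $M-1$ sites depends only on the multiset of balls outside those sites. That multiset is determined by the contents of those sites, and so are the non-bump probabilities inside them. Hence the law of the first $M$ sites after a step depends only on the first $M-1$ sites before it.

This gives the Markov property. By induction, the law of the first $M$ sites at time $M$ does not depend on the initial state, so it is the stationary one.

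A state with $p_b\le t$ is determined by its first $t$ sites. It therefore has exactly its stationary probability at time $t$. Hence $d(t)\le\rho(p_b>t)=\mathbb P(N>t)$, and (8) gives equality. ∎
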